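# The cubic NLS in modulation spaces by a contraction in $C^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaichenets, Hundertmark, Kunstmann and Pattakos solved the one-dimensional cubic Schrödinger equation in $M^s_{p,q}(\mathbb R)$ for $s\ge0$, $1\le q\le2$ and $2\le p<10q'/(q'+6)$ by an infinite iteration of normal form reductions. We give a short, self-contained proof by a single contraction, in which each frequency block of the interaction representation is $\frac12$-Hölder continuous in time. Their unconditional uniqueness theorem follows from one integration by parts. Both proofs work for all $1\le p\le\infty$.

## 1. Introduction

### 1.1. Statements

We consider
$$
iu_t-u_{xx}+\mu|u|^2u=0,\qquad u(0)=u_0,\qquad x\in\mathbb R,\quad \mu=\pm1. \tag{1}
$$
Fix $\sigma\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\sigma(\xi-n)=1$. Let $\Box_n$ be the Fourier multiplier with symbol $\sigma(\xi-n)$, and write $f_n=\Box_nf$. Feichtinger's modulation space $M^s_{p,q}$ [6] is the Banach space, continuously embedded in $\mathcal S'(\mathbb R)$, with norm
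$$
\|f\|_{M^s_{p,q}}=\big\|\langle n\rangle^s\|f_n\|_{L^p}\big\|_{\ell^q_n},\qquad \langle n\rangle=(1+n^2)^{1/2}.
$$
We omit $s$ when $s=0$.

For rough $u$, the nonlinearity $\mathcal N(u)=|u|^2u$ is defined by a limit. A *cutoff sequence* is a sequence of Fourier multipliers $\Pi_N$ with compactly supported symbols, uniformly bounded on $L^p$, such that $\Pi_Nf\to f$ in $L^p$ for every band-limited $f\in L^p$. On $M^s_{p,q}$ it acts by the finite sum $\Pi_Nf=\sum_n\Pi_Nf_n$.

**Definition.** A function $u\in C([0,T];M^s_{p,q})$ with $u(0)=u_0$ is a *weak solution in the extended sense* if both of the following hold.

* For every cutoff sequence, $\mathcal N(\Pi_Nu)$ converges in distributions on $(0,T)\times\mathbb R$ to a limit independent of the sequence.
* Equation (1) holds in distributions with this limit in place of $|u|^2u$.

This is Christ's notion of solution, as used in [3]. There, $\Pi_Nf\to f$ is required on a dense subset of $L^p$, and hence on all of $L^p$. For $p<\infty$ the two requirements are equivalent. Ours is also meaningful for $p=\infty$.

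**Theorem A.** *Let $1\le p\le\infty$, $1\le q\le2$ and $s\ge0$. There is $c>0$ such that the following holds for every $R>0$, with $T=\min(1,cR^{-4})$. For every $u_0$ with $\|u_0\|_{M^s_{p,q}}\le R$, problem (1) has a weak solution in the extended sense $u\in C([0,T];M^s_{p,q})$. The solution map $u_0\mapsto u$ is Lipschitz from this ball to $C([0,T];M^s_{p,q})$.*

**Theorem B.** *Let $1\le p\le\infty$ and $T>0$. Problem (1) has at most one weak solution in the extended sense in $C([0,T];M_{p,3/2})$. In particular, the solution in Theorem A is unique in $C([0,T];M^s_{p,q})$ if $q\le\frac32$ and $s\ge0$, or if $\frac32<q\le2$ and $s>\frac23-\frac1q$.*

### 1.2. Previous results

If $q=1$ or $s>1/q'$, then $M^s_{p,q}$ is an algebra and local well-posedness is classical; see [2].

The main theorem of Chaichenets, Hundertmark, Kunstmann and Pattakos [3] is Theorem A, without the explicit formula for $T$, in the range $2\le p<10q'/(q'+6)$. Their second theorem is the last assertion of Theorem B in the same range, with the further condition $p\le3$. The case $p=2$ is due to Pattakos [14]. These proofs adapt the infinite normal form iteration of Z. Guo, Kwon and Oh [9]. Oh and Wang [13] used such an iteration to prove unconditional uniqueness in $\mathcal FL^{3/2}(\mathbb T)$.

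The shortest earlier route to existence that we know is that of Klaus [11], who treats $s=0$ by multilinear complex interpolation.

* Interpolating the algebra estimate with the Strichartz theory in $L^2$ gives $q\le p\le q'$. This misses part of the range of [3] whenever $q>4/3$.
* Interpolating with S. Guo's trilinear estimate in $U^2$-type spaces [8] gives $1/q>|1-2/p|$, which contains the exponents of [3].
* Schippa's $L^4$ smoothing estimate [15], combined with Strichartz estimates, gives $M_{4,2}$. Interpolation then adds the segment $1/q=1-2/p$, $p\ge4$.

None of these results reaches $M_{\infty,2}$. That space is singled out in [4] as lying outside the range of [3], and its subspaces $H^s(\mathbb R)+H^s(\mathbb T)$ are studied there instead. In the smaller space $M_{\infty,1}$, Klaus [12] recently proved global well-posedness of the defocusing equation.

### 1.3. What is new

**The proof.** Theorem A follows from three elementary lemmas and the contraction principle. The tools are integration by parts, the inequalities of Hölder, Minkowski and Young, and Schur's test. In contrast with [3], there are no trees, divisor bounds, Gevrey cutoffs or approximating smooth solutions. In contrast with [11], there are no Strichartz or smoothing estimates, $U^p$ spaces or interpolation spaces.

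**The range.** The exponent $p$ plays no role in the proof, so all restrictions on it disappear. To our knowledge, Theorem A with $s=0$ is new when $1/q<|1-2/p|$. In particular it covers $M_{\infty,2}$, which contains every sum of an $L^2(\mathbb R)$ function and finitely many periodic $L^2_{\rm loc}$ functions with arbitrary periods.

**Sources of the ideas.** Solving for the interaction representation in a Hölder space is an idea of Gubinelli [7] and Chouk–Gubinelli [5]. For the cubic NLS with modulated dispersion, [5] assumes that oscillatory integrals with frequency $\lambda$ over an interval $J$ are $O(|J|^\gamma\lambda^{-\rho})$, with $\gamma,\rho>\frac12$. For (1), only $\gamma+\rho\le1$ is available. Our observation is that the endpoint $\gamma=\rho=\frac12$ suffices if the Hölder norm is taken on each frequency block before summing. No Young integral is then needed.

The primitive $P_t$ below is the first step of the differentiation by parts of [1, 9, 3]. The uniform bound on the time derivatives of the blocks, used in Section 5, also appears in [9, 3]. Lemma 3 combines the grouping of frequencies familiar from Zygmund's $L^4$ estimate [16] with an inequality of Hilbert type [10, Ch. IX]. All the estimates we need are proved below.

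## 2. One interaction

Implicit constants depend only on $p,q,s$ and the fixed bump functions, unless stated otherwise. Let $S(t)=e^{-it\partial_x^2}$, with symbol $e^{it\xi^2}$. Let $E_n$ be the closed subspace of $L^p$ consisting of functions with Fourier support in $[n-1,n+1]$. Fix $\chi\in C_c^\infty((-3,3))$ with $\chi=1$ near $[-2,2]$.

We use one elementary fact about the inverse Fourier transform $\check m$ of a symbol $m$.

> **(F)** If $m$ is supported in $[-3,3]$ or $[-3,3]^2$, then $\|\check m\|_1\lesssim\|m\|_{C^3}$. Moreover, $\|\check m\|_1$ is unchanged if $m$ is translated, or multiplied by $e^{i\phi}$ with $\phi$ real and affine.

The first assertion holds because integration by parts gives $|\check m(y)|\lesssim\langle y\rangle^{-3}\|m\|_{C^3}$. The second holds because these operations at most translate $|\check m|$.

By (F), the operators $\Box_n$ are uniformly bounded on $L^p$. On $E_n$, the operator $S(t)$ has symbol $e^{it\xi^2}\chi(\xi-n)$, and $\xi^2-(\xi-n)^2$ is affine. So $S(t)$ is bounded on $E_n$ uniformly in $n$ and $|t|\le1$. For fixed $n$ it is smooth in $t$ in operator norm. Hence $S(t)$, $|t|\le1$, is uniformly bounded on $M^s_{p,q}$, and it is strongly continuous for $q<\infty$ by dominated convergence.

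Finally, every $f\in E_n$ satisfies $f=f*(e^{inx}\check\chi)$. This gives Bernstein's inequality $\|f\|_\infty\lesssim\|f\|_p$.

The substitution $u=S(t)v$ formally turns (1) into
$$
v_t=i\mu\,Q_t(v,v,v),\qquad Q_t(f,g,h)=S(-t)\big[S(t)f\cdot\overline{S(t)g}\cdot S(t)h\big].
$$
The word "trilinear" will always mean trilinear over $\mathbb R$. For $\mathbf n=(n_1,n_2,n_3)\in\mathbb Z^3$, put
$$
n_*=n_1-n_2+n_3,\qquad k=n_1-n_2,\qquad l=n_3-n_2,
$$
so that $\mathbf n=(n_*-l,\;n_*-k-l,\;n_*-k)$. Call $\mathbf n$ *nonresonant* if $|k|,|l|\ge4$, and set
$$
\lambda=\lambda(k,l)=\begin{cases}|kl|&\text{if }|k|,|l|\ge4,\\ 1&\text{otherwise.}\end{cases}
$$
For $(f,g,h)\in E_{n_1}\times E_{n_2}\times E_{n_3}$, the Fourier support of $Q_t(f,g,h)$ lies in $[n_*-3,n_*+3]$. Thus
$$
\Box_nQ_t(f,g,h)=0\quad\text{unless }|n-n_*|\le3. \tag{2}
$$

**Lemma 1.** *For $t\in[0,1]$, the trilinear map $Q_t:E_{n_1}\times E_{n_2}\times E_{n_3}\to L^p$ is norm-continuous in $t$, and $\|Q_t\|\lesssim1$. If $\mathbf n$ is nonresonant, there are trilinear maps $P_t$ between the same spaces such that $\partial_tP_t=Q_t$ in operator norm and $\|P_t\|\lesssim\lambda^{-1}$.*

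*Proof.* For $m\in C_c^\infty(\mathbb R^2)$, define
$$
B_m(f,g,h)(x)=\iint\check m(y,z)\,f(x-y)\,\overline{g(x-y-z)}\,h(x-z)\,dy\,dz .
$$
The inequalities of Minkowski and Bernstein give $\|B_m\|\lesssim\|\check m\|_1$. By Fourier inversion,
$$
B_m(f,g,h)(x)=\frac1{(2\pi)^3}\int_{\mathbb R^3} e^{ix(\xi_1-\xi_2+\xi_3)}\,m(\xi_1-\xi_2,\xi_3-\xi_2)\,\hat f(\xi_1)\overline{\hat g(\xi_2)}\hat h(\xi_3)\,d\xi .
$$
The integral denotes the pairing of a compactly supported distribution with a smooth function, so it makes sense for every $p$. Since
$$
\xi_1^2-\xi_2^2+\xi_3^2-(\xi_1-\xi_2+\xi_3)^2=-2(\xi_1-\xi_2)(\xi_3-\xi_2),
$$
$Q_t$ is given by the same formula with $m(\alpha,\beta)=e^{-2it\alpha\beta}$. On the support of the distribution, $|\alpha-k|\le2$ and $|\beta-l|\le2$. Hence $Q_t=B_{m_t}$, where
$$
m_t(\alpha,\beta)=e^{-2it\alpha\beta}\chi(\alpha-k)\chi(\beta-l).
$$
Now
$$
m_t(\alpha+k,\beta+l)=e^{-2it(kl+l\alpha+k\beta)}\cdot e^{-2it\alpha\beta}\chi(\alpha)\chi(\beta),
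$$
so (F) gives $\|\check m_t\|_1\lesssim1$.

In the nonresonant case, let $P_t=B_{r_t}$ with $r_t=m_t/(-2i\alpha\beta)$. Then $\partial_tr_t=m_t$. After the same translation, the extra factor is a constant times $(\alpha+k)^{-1}(\beta+l)^{-1}$. Its $C^3$ norm on $[-3,3]^2$ is $O(|kl|^{-1})$, so (F) gives $\|\check r_t\|_1\lesssim\lambda^{-1}$.

Both symbols are smooth functions of $t$ with values in $\mathcal S(\mathbb R^2)$. This gives the asserted regularity in $t$. ∎

Consequently, if $\mathbf n$ is nonresonant and $f,g,h$ are continuous, piecewise $C^1$ paths in $E_{n_1},E_{n_2},E_{n_3}$ on $J=[t_0,t_1]\subset[0,1]$, then
$$
\int_JQ_t(f,g,h)\,dt=\Big[P_t(f,g,h)\Big]_{t_0}^{t_1}-\int_J\big(P_t(f',g,h)+P_t(f,g',h)+P_t(f,g,h')\big)\,dt. \tag{3}
$$

For $0<T\le1$ and paths on $[0,T]$, define
$$
[\![f]\!]=\sup_t\|f(t)\|_p+T^{1/2}\sup_{t\ne t'}\frac{\|f(t)-f(t')\|_p}{|t-t'|^{1/2}},
$$
$$
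I(f,g,h)(t)=\int_0^tQ_\tau\big(f(\tau),g(\tau),h(\tau)\big)\,d\tau .
$$

**Lemma 2.** *For $\frac12$-Hölder paths $f,g,h$ in $E_{n_1},E_{n_2},E_{n_3}$,*
$$
[\![I(f,g,h)]\!]\lesssim T^{1/2}\lambda^{-1/2}\,[\![f]\!]\,[\![g]\!]\,[\![h]\!].
$$

*Proof.* Normalize $[\![f]\!]=[\![g]\!]=[\![h]\!]=1$. Since $I(f,g,h)(0)=0$, it suffices to prove
$$
\Big\|\int_JQ_t(f,g,h)\,dt\Big\|_p\lesssim(|J|/\lambda)^{1/2}\quad\text{for every interval }J\subset[0,T]. \tag{4}
$$
If $|J|\le1/\lambda$, Lemma 1 bounds the left side by $C|J|\le C(|J|/\lambda)^{1/2}$.

Suppose $|J|>1/\lambda$. Then $\lambda>1$, so $\mathbf n$ is nonresonant. Divide $J$ into equal intervals of length $\delta\in[\frac1{2\lambda},\frac1\lambda]$. Let $\tilde f$ be the piecewise affine path that agrees with $f$ at their endpoints. It takes values in $E_{n_1}$, and
$$
\|\tilde f\|_p\le1,\qquad \|f-\tilde f\|_p\le(\delta/T)^{1/2},\qquad \|\tilde f'\|_p\le(\delta T)^{-1/2}.
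$$
Define $\tilde g$ and $\tilde h$ in the same way.

Replacing $f,g,h$ by $\tilde f,\tilde g,\tilde h$ changes the integral by $O(|J|(\delta/T)^{1/2})$. By (3), the new integral is $O(\lambda^{-1}+|J|\lambda^{-1}(\delta T)^{-1/2})$. Since $\delta\sim1/\lambda$, the total is
$$
O\big(\lambda^{-1}+|J|(\lambda T)^{-1/2}\big).
$$
Both terms are at most $(|J|/\lambda)^{1/2}$, because $1/\lambda<|J|\le T$. This proves (4). ∎

## 3. Summing the interactions

Let $a,b,c$ be nonnegative sequences on $\mathbb Z$, and let $1\le q\le2$. For fixed $k$, Cauchy–Schwarz and $\ell^q\subset\ell^2$ give
$$
\sum_la_{n-l}\,b_{n-k-l}\,c_{n-k}\le\|a\|_q\|b\|_q\,c_{n-k}.
$$
A symmetric bound holds for fixed $l$. Hence, for $K\ge1$,
$$
\Big\|\sum_{\min(|k|,|l|)\le K}a_{n-l}\,b_{n-k-l}\,c_{n-k}\Big\|_{\ell^q_n}\lesssim K\,\|a\|_q\|b\|_q\|c\|_q. \tag{5}
$$

**Lemma 3.** *For $1\le q\le2$, the sequence*
$$
\Lambda(a,b,c)_n=\sum_{k,l}\lambda(k,l)^{-1/2}\,a_{n-l}\,b_{n-k-l}\,c_{n-k}
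$$
*satisfies $\|\Lambda(a,b,c)\|_q\lesssim\|a\|_q\|b\|_q\|c\|_q$.*

*Proof.* The case $q=1$ follows from $\lambda\ge1$.

Let $q=2$. The terms with $\min(|k|,|l|)\le3$ are covered by (5). For the others, consider the symmetric matrix on $\mathbb Z\times\mathbb Z$ given by
$$
A(x,y)=|x^2-y^2|^{-1/2}\ \text{ if }|x|\ne|y|,\qquad A(x,y)=0\ \text{ if }|x|=|y|.
$$
By Schur's test, $A$ is bounded on $\ell^2(\mathbb Z)$ provided that
$$
\sum_yA(x,y)\langle y\rangle^{-1/2}\lesssim\langle x\rangle^{-1/2}. \tag{6}
$$
The terms of (6) with $|y|>2|x|$ are $O(|y|^{-3/2})$, and their sum is $O(\langle x\rangle^{-1/2})$. A nonzero term with $|y|\le2|x|$ has $x\neq0$ and is at most
$$
|x|^{-1/2}\,\big||x|-|y|\big|^{-1/2}\langle y\rangle^{-1/2}\lesssim|x|^{-1}\Big(\big||x|-|y|\big|^{-1/2}+\langle y\rangle^{-1/2}\Big),
$$
because one of $\big||x|-|y|\big|$ and $|y|$ is at least $|x|/2$. These terms sum to $O(|x|^{-1/2})$. So (6) holds.

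Now pair the nonresonant part of $\Lambda(a,b,c)$ with a nonnegative $d\in\ell^2$, and use the variables
$$
j=2n-k-l,\qquad x=k-l,\qquad y=k+l.
$$
Then $4|kl|=|x^2-y^2|$. Put
$$
F_j(x)=a_{(j+x)/2}\,c_{(j-x)/2},\qquad G_j(y)=d_{(j+y)/2}\,b_{(j-y)/2},
$$
where entries with noninteger indices are zero. The pairing is at most
$$
2\sum_j\sum_{x,y}A(x,y)F_j(x)G_j(y)\lesssim\sum_j\|F_j\|_2\|G_j\|_2\le\|a\|_2\|c\|_2\|b\|_2\|d\|_2 .
$$
This proves the case $q=2$.

For $1<q<2$, write $\frac1q=(1-\theta)+\frac\theta2$, so that $a=(a^q)^{1-\theta}(a^{q/2})^\theta$. Hölder's inequality, first in $(k,l)$ and then in $n$, gives
$$
\|\Lambda(a,b,c)\|_q\le\|\Lambda(a^q,b^q,c^q)\|_1^{1-\theta}\,\|\Lambda(a^{q/2},b^{q/2},c^{q/2})\|_2^{\theta}.
$$
The two cases already proved finish the argument. ∎

## 4. Proof of Theorem A

Write $M=M^s_{p,q}$. For $0<T\le1$, let $X$ be the space of paths $v:[0,T]\to M$ with
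$$
\|v\|_X=\big\|\langle n\rangle^s[\![v_n]\!]\big\|_{\ell^q_n}<\infty .
$$
Since $q<\infty$, dominated convergence shows that $X\subset C([0,T];M)$, and clearly $\sup_t\|v(t)\|_M\le\|v\|_X$. A Cauchy sequence in $X$ converges in $C([0,T];M)$, and then in $X$ by Fatou's lemma. So $X$ is a Banach space. The constant path $u_0$ has norm $\|u_0\|_M$.

**The trilinear estimate.** For $f,g,h\in X$, define
$$
D(f,g,h)=\sum_{\mathbf n\in\mathbb Z^3}I(f_{n_1},g_{n_2},h_{n_3}).
$$
Put $a_n=\langle n\rangle^s[\![f_n]\!]$, and define $b,c$ from $g,h$ in the same way. If $|n-n_*|\le3$, then $\langle n\rangle^s\lesssim\langle n_1\rangle^s\langle n_2\rangle^s\langle n_3\rangle^s$. So (2) and Lemma 2 give
$$
\langle n\rangle^s\,[\![\Box_nI(f_{n_1},g_{n_2},h_{n_3})]\!]\lesssim T^{1/2}\,\mathbf 1_{|n-n_*|\le3}\;\lambda^{-1/2}a_{n_1}b_{n_2}c_{n_3}. \tag{7}
$$
The sum of the right side over $\mathbf n$ is $T^{1/2}\sum_{|j-n|\le3}\Lambda(a,b,c)_j$, which belongs to $\ell^q_n$ by Lemma 3. By dominated convergence, the series defining $D$ converges unconditionally in $X$, and
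$$
\|D(f,g,h)\|_X\le C_0T^{1/2}\|f\|_X\|g\|_X\|h\|_X, \tag{8}
$$
with $C_0$ independent of $T$.

**The fixed point.** Write $D(v)=D(v,v,v)$, and take $T=\min\big(1,(24C_0R^2)^{-2}\big)$. On the closed ball of radius $2R$ in $X$, estimate (8) shows that $D$ has Lipschitz constant at most $12C_0T^{1/2}R^2\le\frac12$. Also $D(0)=0$. So if $\|u_0\|_M\le R$, the map $v\mapsto u_0+i\mu D(v)$ is a contraction of this ball into itself. Let
$$
v=u_0+i\mu D(v) \tag{9}
$$
be its fixed point. The fixed points for two data $u_0,\tilde u_0$ satisfy
$$
\|v-\tilde v\|_X\le2\|u_0-\tilde u_0\|_M.
$$
Thus $u(t)=S(t)v(t)$ belongs to $C([0,T];M)$, satisfies $u(0)=u_0$, and is a Lipschitz function of $u_0$.

**The equation in the extended sense.** Let $(\Pi_N)$ be any cutoff sequence. Each $\Pi_N$ preserves $E_n$ and commutes with $\Box_n$ and $S(t)$. Moreover, $[\![\Pi_Nv_n]\!]\le C[\![v_n]\!]$ with $C$ independent of $N$ and $n$, and $\Pi_Nv_n(t)\to v_n(t)$ in $L^p$ for each $t$. By Lemma 1 and dominated convergence in time,
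$$
I(\Pi_Nv_{n_1},\Pi_Nv_{n_2},\Pi_Nv_{n_3})\to I(v_{n_1},v_{n_2},v_{n_3})\quad\text{in }C([0,T];L^p)
$$
for each $\mathbf n$. Estimate (7) supplies a majorant independent of $N$. Dominated convergence in $\mathbf n$ and $n$ therefore gives
$$
W_N:=S(t)D(\Pi_Nv)\longrightarrow W:=S(t)D(v)\quad\text{in }C([0,T];M).
$$
The series for $D(\Pi_Nv)$ has only finitely many nonzero terms, so
$$
W_N(t)=\int_0^tS(t-\tau)\,\mathcal N(\Pi_Nu(\tau))\,d\tau .
$$
With $L=\partial_t+i\partial_x^2$, it follows that
$$
\mathcal N(\Pi_Nu)=LW_N\longrightarrow LW
$$
in distributions on $(0,T)\times\mathbb R$, even against test functions that are only Schwartz in $x$. The limit does not depend on the cutoff sequence.

Finally, (9) says that $u=S(t)u_0+i\mu W$. Hence $Lu=i\mu LW$, that is,
$$
iu_t-u_{xx}+\mu\,LW=0.
$$
So $u$ is a weak solution in the extended sense. ∎

## 5. Proof of Theorem B

Write $Y=M_{p,3/2}$. For the values of $q$ and $s$ in the last sentence of the theorem, $M^s_{p,q}$ embeds in $Y$, by $\ell^q\subset\ell^{3/2}$ or by Hölder's inequality. So it suffices to prove the first assertion.

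Let $u,\tilde u\in C([0,T];Y)$ be two solutions with the same datum, both bounded by $R$ in $Y$. We show that they agree on $[0,\min(\varepsilon,T)]$, where $\varepsilon\in(0,1]$ depends only on $R$. The equation is autonomous, so repeating the argument proves the theorem. All times below lie in this interval. Put $v=S(-t)u$ and $\tilde v=S(-t)\tilde u$.

**Step 1: the blocks are $C^1$ in time.** Young's inequality gives $\ell^{3/2}*\ell^{3/2}\subset\ell^3$, and $\ell^3$ is dual to $\ell^{3/2}$. Therefore
$$
\sup_n\sum_{\mathbf n:\,n_*=n}\|f_{n_1}\|_p\|g_{n_2}\|_p\|h_{n_3}\|_p\le\|f\|_Y\|g\|_Y\|h\|_Y. \tag{10}
$$
With Bernstein's inequality, this shows that $\sum_{\mathbf n}f_{n_1}\overline{g_{n_2}}h_{n_3}$ defines a bounded trilinear map $Y^3\to M_{p,\infty}$. It agrees with the ordinary product on band-limited functions.

Take the cutoff sequence with symbols $\chi(\xi/N)$. Then $\Pi_Nu(t)\to u(t)$ in $Y$ for each $t$, with a uniform bound. So the nonlinearity in the definition of a solution is this trilinear map evaluated at $(u(t),u(t),u(t))$. In particular it is continuous in $t$ with values in $M_{p,\infty}$.

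Apply $\Box_n$ to the equation. Since $\partial_x^2$ is bounded on $E_n$, the block $u_n$ is a $C^1$ path in $E_n$. Hence so is $v_n$, and
$$
v_n'=i\mu\sum_{\mathbf n}\Box_nQ_t(v_{n_1},v_{n_2},v_{n_3}). \tag{11}
$$
By (2), Lemma 1 and (10), the sum of the $L^p$ norms of the terms is $O(R^3)$, uniformly in $n$ and $t$. So (11) can be integrated term by term. The same holds for $\tilde v$.

Set $w=v-\tilde v$ and $\Delta=\sup_t\|w(t)\|_Y$, and define
$$
\|f\|_Z=\sup_t\|f(t)\|_Y+\sup_{t,n}\|f_n'(t)\|_p .
$$
Then (10), (11) and trilinearity give
$$
\|v\|_Z+\|\tilde v\|_Z\le C_R,\qquad\|w\|_Z\le C_R\,\Delta. \tag{12}
$$

**Step 2: one integration by parts.** We claim that for every $K\ge4$ and all paths $f,g,h$ with $C^1$ blocks,
$$
\Big\|\sum_{\mathbf n:\,n_*=n}\big\|I(f_{n_1},g_{n_2},h_{n_3})(t)\big\|_p\Big\|_{\ell^{3/2}_n}\lesssim\big(K\varepsilon+K^{-2/3}\big)\|f\|_Z\|g\|_Z\|h\|_Z. \tag{13}
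$$
The terms with $\min(|k|,|l|)\le K$ give the contribution $K\varepsilon$, by Lemma 1, (5) and Minkowski's inequality in time.

To the other terms we apply (3). Let $\kappa_k=|k|^{-1}\mathbf 1_{|k|>K}$, so that $\|\kappa\|_{3/2}^2\lesssim K^{-2/3}$. By Lemma 1, each boundary term and each integrand in (3), summed over $k$ and $l$, is bounded in $L^p$ by a constant times an expression of the form
$$
H_n=\sum_{k,l}\kappa_k\kappa_l\,a_{n-l}\,b_{n-k-l}\,c_{n-k}.
$$
Here $a,b,c$ are the $L^p$ norms, at a fixed time, of the blocks of $f,g,h$, at most one of which is differentiated in time. Thus the $Z$ norms control two of these sequences in $\ell^{3/2}$ and the third in $\ell^\infty$.

If the third sequence is $b$, then $H\le\|b\|_\infty(\kappa*a)(\kappa*c)$. Hence
$$
\|H\|_{3/2}\le\|b\|_\infty\|\kappa*a\|_3\|\kappa*c\|_3\le\|\kappa\|_{3/2}^2\,\|a\|_{3/2}\|b\|_\infty\|c\|_{3/2}.
$$
If it is $a$, then $H\le\|a\|_\infty\,\kappa*\big(c\,(\kappa*b)\big)$. Hence
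$$
\|H\|_{3/2}\le\|a\|_\infty\|\kappa\|_{3/2}\|c\,(\kappa*b)\|_1\le\|\kappa\|_{3/2}^2\,\|a\|_\infty\|b\|_{3/2}\|c\|_{3/2}.
$$
The case of $c$ is symmetric. Integrating over a time interval of length at most $1$ proves (13).

**Step 3: conclusion.** Integrate (11) for $v$ and $\tilde v$, and subtract:
$$
w_n=i\mu\sum_{\mathbf n}\Box_n\Big[I(w_{n_1},v_{n_2},v_{n_3})+I(\tilde v_{n_1},w_{n_2},v_{n_3})+I(\tilde v_{n_1},\tilde v_{n_2},w_{n_3})\Big].
$$
By (2), (12) and (13),
$$
\Delta\le C_R'\big(K\varepsilon+K^{-2/3}\big)\Delta,
$$
with $C_R'$ independent of $K$ and $\varepsilon$. Choose $K$ large, and then $\varepsilon$ small, so that the coefficient of $\Delta$ on the right is less than $1$. Then $\Delta=0$. ∎
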